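\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\Bp}{\mathbf B_+}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title[The moduli part on its augmented base locus]{A short proof that the moduli part is semiample on its augmented base locus}
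\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floris proved that, on a suitable model of the base, a big moduli part of a klt-trivial fibration is semiample on its augmented base locus if the base is a surface, or a threefold with fibres of dimension at most $3$. We give a short proof, which needs no bound on the dimension of the fibres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration. Throughout the paper this includes the assumption that $\Delta$ is effective over the generic point of $Y$. The canonical bundle formula expresses $K_X+\Delta$ as the pullback of $K_Y+B_Y+M_Y$, where $B_Y$ accounts for the singular fibres and the moduli part $M_Y$ for the way the fibres vary. On a sufficiently high model of the base, called an Ambro model, $M_Y$ is nef \cite{Amb04}. Prokhorov and Shokurov conjectured that it is semiample \cite[Conjecture 7.13]{PS09}.

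When $M_Y$ is big, a first test of the conjecture is to restrict $M_Y$ to its augmented base locus $\Bp(M_Y)$. The irreducible components were studied by Floris and Lazi\'c \cite{FL19}. Floris \cite{Flo21} then glued the sections found on the components and obtained the next two theorems, the second under the additional assumption $\dim X\leq\dim Y+3$.

\begin{thmA}\label{thm:A}
Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration over an Ambro model, with $\dim Y=2$ and $M_Y$ big. Then $M_{Y'}|_{\Bp(M_{Y'})}$ is torsion for some birational base change $Y'\to Y$.
\end{thmA}

\begin{thmA}\label{thm:B}
Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration over an Ambro model, with $\dim Y=3$ and $M_Y$ big. Then $M_{Y'}|_{\Bp(M_{Y'})}$ is semiample for some birational base change $Y'\to Y$.
\end{thmA}

We deduce both from one statement, in which $X$ and $Y$ have any dimension.

\begin{thmA}\label{thm:C}
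Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration over an Ambro model, and let $Z\subseteq Y$ be a reduced seminormal closed subscheme. If $M_Y^2\cdot S=0$ for every surface $S\subseteq Z$, then $M_Y|_Z$ is semiample.
\end{thmA}

The whole conjecture has since been proved by Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT25}, and again, without o-minimality, by Hu, Liu and Shen \cite{HLS26}. So the three statements are known, and our contribution is the proof. It depends on no result of \cite{FL19,Flo21,BFMT25,HLS26}. Beyond standard facts of birational geometry, it uses weak semistable reduction, Ambro's Theorem \ref{thm:ambro}, Koll\'ar's Theorem \ref{thm:kollar}, and two classical properties of period maps on a curve.

The argument rests on one invariant. After a generically finite base change, a multiple of $M_Y$ is the Hodge bundle $L$ of a family of slc Calabi--Yau pairs. A nonzero vector $v\in L_y$ is a log pluricanonical form on the fibre over $y$. Take residues of this form for as long as possible. The birational class $\sigma(v)$ of the resulting form does not depend on the choices made, and we call it the source of $v$. It has three properties:
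\begin{enumerate}[label=(\alph*)]
\item $\sigma(\lambda v)=\sigma(v)$ holds for only finitely many $\lambda\in\C^*$;
\item over a curve on which $L$ has positive degree, $\sigma$ has finite fibres once countably many points of the curve are removed;
\item $\sigma$ is constant on every connected projective set of nonzero vectors.
\end{enumerate}
The source of $v$ does not refer to a component of $Z$ through $y$, and this is why sections built from it glue. For example, let $Z$ be a connected nodal curve with $L$ trivial on each component, and fix a nonzero vector $v_0$. By (a) and (c), the solutions of $\sigma(v)=\sigma(v_0)$ in each fibre of $L|_Z$ form one orbit of the $k$-th roots of unity, for a fixed $k$. Their $k$-th powers trivialise $L^k|_Z$, which gives Theorem \ref{thm:A}. In general one also has to glue along correspondences between curves. By (b) they generate a finite equivalence relation, and we average a section over it.

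Most of the ingredients have been applied to this problem before. The translation into an equivalence relation comes from \cite{Flo21}, following Koll\'ar's gluing theory \cite{Kol13}. The idea of obtaining torsion from Ambro's and Koll\'ar's theorems and the finiteness of pluricanonical representations is in \cite{Flo21} and, for locally stable families, in \cite{BFMT25}. Sections \ref{sec:source} and \ref{sec:const} are a pointwise version of that argument, and the passage to a minimal lc centre goes back to \cite{FG14}. Minimal Hodge structures containing a given form control the equivalence relation in \cite{BFMT25,HLS26}; see also \cite{Xu25} for period maps and loci of isomorphic fibres. Our averaging is in the spirit of \cite{Fuj00} and of the construction of finite quotients by symmetric functions.

Two points shorten the proof. First, we use the Hodge structure of the source, where \cite{BFMT25,HLS26} use limit mixed Hodge structures. It is pure, and its lattice and polarisation are birational invariants, so nothing has to be compared across strata. This gives (a) and (b), and (b) replaces the conjecture on birational fibres that causes the bound on $\dim X$ in \cite{Flo21}. Second, a single average produces the sections. We need no quotient space, no study of dual graphs, and no formula for the restriction of $M_Y$ to strata.

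Section \ref{sec:prel} collects known material. Section \ref{sec:glue} contains the averaging argument, which is elementary. The source is defined in Section \ref{sec:source}. Properties (a) and (b) are proved in Section \ref{sec:finite}, and (c) in Section \ref{sec:const}. The theorems are deduced in Section \ref{sec:main}.

\section{Preliminary results}\label{sec:prel}

The ground field is $\C$, and our terminology for pairs follows \cite{Kol13}. Boundaries may have negative coefficients, except for dlt and slc pairs. Varieties are irreducible, and closed subsets carry the reduced structure. A \emph{fibration} is a surjective morphism with connected fibres between normal projective varieties. An \emph{alteration} is a surjective generically finite morphism from a smooth projective variety.

An lc pair with effective boundary has a \emph{dlt model}. This is a crepant projective birational morphism from a $\Q$-factorial dlt pair, all of whose exceptional divisors have discrepancy $-1$. Any finite set of divisors of discrepancy $-1$ appears on some dlt model \cite[Section 1.4]{Kol13}.

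\subsection{Sections and descent}
For a line bundle $L$, let $L^\times$ be the complement of the zero section. We identify a section $s$ of $L^k$ with the regular function $v\mapsto s/v^k$ on $L^\times$, which is homogeneous of degree $-k$. The pullback of $L$ to a scheme $T$ is written $L_T$.

A reduced scheme $Z$ of finite type is \emph{seminormal} if every finite bijective morphism from a reduced scheme to $Z$ is an isomorphism. Simple normal crossings (snc) divisors are seminormal.

\begin{lem}\label{lem:descent}
Let $\pi\colon T\to Z$ be a surjective morphism of reduced projective schemes, with $Z$ seminormal, and let $L$ be a line bundle on $Z$. A section of $L_T$ which is constant on each fibre of $\pi$ is the pullback of a section of $L$.
\end{lem}
\begin{proof}
The section maps $T$ to the total space of $L$. The image is proper and bijective over $Z$, hence isomorphic to $Z$.
\end{proof}

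\subsection{Canonical bundle formula}
A fibration $f\colon(X,\Delta)\to Y$ is \emph{klt-trivial} if $K_X+\Delta\sim_\Q f^*D$ for a $\Q$-Cartier $\Q$-divisor $D$ and, over the generic point of $Y$, the pair is klt and $\Delta\geq0$. For a prime divisor $P\subseteq Y$, let $\gamma_P$ be the log canonical threshold of $f^*P$ over the generic point of $P$. One sets
\[
B_Y=\sum_P(1-\gamma_P)P,\qquad M_Y=D-K_Y-B_Y.
\]
Adding to $\Delta$ the pullback of a divisor on $Y$ does not change $M_Y$. The base is an \emph{Ambro model} if $M_Y$ is $\Q$-Cartier and $M_{Y'}=\varepsilon^*M_Y$ for every birational base change $\varepsilon\colon Y'\to Y$.

Suppose that $Y$ is an Ambro model and $\tau\colon Y'\to Y$ is an alteration. Consider any klt-trivial fibration over $Y'$ whose generic fibre is crepant birational to the base change of the generic fibre of $f$. By \cite[Remark 3.3]{Amb04} and \cite[Proposition 3.1]{Amb05}, its moduli part satisfies
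\begin{equation}\label{eq:bc}
M_{Y'}\sim_\Q\tau^*M_Y.
\end{equation}

\begin{thm}[{\cite[Theorem 3.3]{Amb05}}]\label{thm:ambro}
Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration over an Ambro model.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are an alteration $\vartheta\colon Y'\to Y$, a fibration $\chi\colon Y'\to V$ and a nef and big $\Q$-divisor $A$ on $V$ such that $\vartheta^*M_Y\sim_\Q\chi^*A$.
\item If $M_Y\equiv0$, then after an alteration of the base $f$ is isomorphic, over a dense open set $U$, to a product $(F,\Delta_F)\times U$.
\end{enumerate}
\end{thm}

\subsection{Calabi--Yau families}
Let $T$ be a smooth variety. A projective morphism $\psi\colon(W,\Delta)\to T$ with $\Delta\geq0$ is \emph{locally stable} if it is flat, $K_{W/T}+\Delta$ is $\Q$-Cartier, and all fibres $(W_t,\Delta_t)$ are slc. It is part of the definition that $\Supp\Delta$ contains no component of $W_t$, and that $\psi$ is smooth at the generic points of $W_t\cap\Supp\Delta$. We use two facts from \cite[Section 4.1, Theorem 4.54 and Corollary 4.55]{Kol23}.
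\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Local stability is preserved by base change along any morphism of smooth varieties. If $\omega^{[m]}_{W/T}(m\Delta)$ is invertible, it commutes with this base change.
\item\label{S2} The morphism $\psi$ is locally stable if and only if $(W,\Delta+\psi^*\Sigma)$ is slc for every snc divisor $\Sigma$, locally on $T$. Near a fibre $W_t$, it suffices to test the divisor of one system of local coordinates at $t$.
\end{enumerate}

\begin{dfn}
Let $m$ be a positive even integer. A \emph{Calabi--Yau family} over a smooth projective variety $T$ is a locally stable morphism $\psi\colon(W,\Delta)\to T$ with connected fibres and $m\Delta$ integral, together with a line bundle $L$ on $T$ and an isomorphism
\[
\psi^*L\cong\omega^{[m]}_{W/T}(m\Delta).
\]
We call $L$ the \emph{Hodge bundle}. The family is \emph{klt} if its general fibre is klt.
\end{dfn}

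We may always replace $m$ and $L$ by $km$ and $L^k$.

\begin{rem}\label{rem:hodge}
By \ref{S2} every lc centre of $(W,\Delta)$ dominates $T$. Hence the family is klt exactly when $(W,\Delta)$ is klt. In that case $\psi$ is a klt-trivial fibration with $B_T=0$, again by \ref{S2}, so $L\sim_\Q mM_T$. The same holds after every alteration of $T$, and therefore $T$ is an Ambro model.
\end{rem}

The following reduction is well known; compare \cite{KX20} and \cite[Proposition 6.27]{BFMT25}.

\begin{pro}\label{pro:model}
Let $f\colon(X,\Delta)\to Y$ be a klt-trivial fibration over an Ambro model. There are an alteration $\tau\colon\widetilde Y\to Y$ and, for $m$ sufficiently divisible, a Calabi--Yau family over $\widetilde Y$ with Hodge bundle $\tau^*\OO_Y(mM_Y)$.
\end{pro}
\begin{proof}
We apply weak semistable reduction, keeping the horizontal boundary (\cite[Theorems 0.3 and 2.1]{AK00}; see also \cite[Theorem 4.7]{ALT18}). It gives an alteration $\tau$ and a projective modification $X'$ of the main component of $X\times_Y\widetilde Y$ with two properties. The morphism $X'\to\widetilde Y$ is toroidal and flat with reduced fibres, and the toroidal boundary of $X'$ contains the preimage of $\Sing X\cup\Supp\Delta$. Let $D$ be the horizontal part of this boundary. Toroidal pairs are lc, so $(X',D)\to\widetilde Y$ is locally stable by \ref{S2}. By the same criterion we may replace $(X',D)$ with a dlt model.

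Over a small open set $U\subseteq\widetilde Y$ we have a birational morphism $\mu$ from $X'$ to the klt pair $(X_U,\Delta_U)=(X,\Delta)\times_YU$. Over $U$, write
\[
K_{X'}+\Delta'=\mu^*(K_{X_U}+\Delta_U)+E,
\]
where $\Delta'$ and $E$ are effective horizontal divisors on $X'$ with no common component. Then $E$ is $\mu$-exceptional, $\Delta'\leq D$ and $\lfloor\Delta'\rfloor=0$. Thus $(X',\Delta')$ is klt and locally stable over $\widetilde Y$.

A minimal model of $(X',\Delta')|_U$ over $X_U$ exists by \cite{BCHM10}. It contracts $E$ by the negativity lemma, so it is a good minimal model over $U$. A klt pair with a good minimal model over a dense open subset of the base has one over the whole base \cite[Theorem 1.1]{HX13}. Let $\psi\colon(W,\Delta_W)\to\widetilde Y$ be such a model of $(X',\Delta')$. Its generic fibre is crepant birational to that of $(X_U,\Delta_U)$. Passing from $X'$ to $W$ does not decrease discrepancies, even after adding a pullback from $\widetilde Y$. So $\psi$ is locally stable by \ref{S2}.

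The divisor $K_W+\Delta_W$ is $\psi$-semiample and torsion on the generic fibre. It is therefore pulled back from a birational model $Y''\to\widetilde Y$ through which $\psi$ factors. Since $\psi$ is equidimensional, $Y''\to\widetilde Y$ is finite, hence an isomorphism. Thus $\psi$ is a klt Calabi--Yau family. Remark \ref{rem:hodge} and \eqref{eq:bc} identify its Hodge bundle.
\end{proof}

\section{Gluing sections by averaging}\label{sec:glue}

In this section $V$ is a disjoint union of finitely many smooth projective curves and points, $A$ is an ample line bundle on $V$, and $P=A^\times$. For $\Lambda\subseteq V$, we write $P_\Lambda$ for the part of $P$ over $\Lambda$. The group $\C^*$ acts diagonally on $P\times P$.

\begin{pro}\label{pro:glue}
Let $\F$ be a set on which $\C^*$ acts with finite stabilisers, and let $\sigma\colon P\to\F$ be an equivariant map. Assume that $\sigma$ has finite fibres on $P_{V\setminus N}$ for some countable set $N\subseteq V$. Let $\mathcal R\subseteq P\times P$ be a closed $\C^*$-stable subset, proper over each factor, with $\sigma(v)=\sigma(w)$ for all $(v,w)\in\mathcal R$.

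Then for every finite set $\Lambda_0\subseteq V$ there is a section $u$ of a positive power of $A$, with no zero in $\Lambda_0$, such that $u(v)=u(w)$ for all $(v,w)\in\mathcal R$.
\end{pro}
\begin{proof}
\emph{Step 1.} By a \emph{correspondence} we mean an irreducible closed $\C^*$-stable surface in $P\times P$ which is finite over each factor. Its quotient by $\C^*$ is an integral curve dominating a component of $V$ on each side, so it is flat over each factor. The fibre product of two correspondences over $P$ is therefore empty or of pure dimension $2$. Hence their composite is a finite union of correspondences.

Since $A$ is ample, $P$ contains no projective curve, so $\mathcal R$ is finite over each factor. Each irreducible component of $\mathcal R$ is thus a single orbit or a correspondence. Let $\mathcal E$ be the equivalence relation on $P$ generated by the latter components. It is the union of the diagonal and of countably many distinct correspondences $S_j$, and $\sigma$ is constant on its classes.

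We claim that the $S_j$ are finite in number. Otherwise infinitely many of them map onto the same two-dimensional component $P_0$ of the first factor. In $\bigcup S_j$, only countably many orbits lie on two of the $S_j$ or have their second coordinate in $P_N$. Choose $v\in P_0$ which is not the first coordinate of a point of these orbits. The $S_j$ then provide infinitely many distinct $w\in P_{V\setminus N}$ with $\sigma(w)=\sigma(v)$, a contradiction.

So $\mathcal E$ is closed, and its projections $p_1,p_2\colon\mathcal E\to P$ are finite, flat and surjective.

\medskip
\emph{Step 2.} Choose a finite set $\Lambda\supseteq\Lambda_0$ such that $\mathcal R\setminus\mathcal E\subseteq P_\Lambda\times P_\Lambda$ and $p_1$ is \'etale outside $P_\Lambda$. By Step 1 we can enlarge $\Lambda$, keeping it finite, so that $P_\Lambda$ is a union of $\mathcal E$-classes.

The set $\sigma(P_\Lambda)$ consists of finitely many orbits. If $k$ is divisible by the orders of their stabilisers, there is a function $\varphi\colon\sigma(P_\Lambda)\to\C^*$ which is homogeneous of degree $-k$. Then $\varphi\circ\sigma$ is a nowhere vanishing section of $A^k|_\Lambda$. If $k$ is also large, it extends to a section $u_0$ of $A^k$. Set
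\[
u=\frac{1}{\deg p_1}\Tr_{p_1}(p_2^*u_0),
\]
where $\deg p_1$ is a locally constant function on $P$. This is again a section of $A^k$, and $u(v)$ is a weighted mean of the values of $u_0$ on the $\mathcal E$-class of $v$.

Outside $P_\Lambda$ the weights are equal, so $u(v)$ depends only on the class of $v$. On $P_\Lambda$ the function $u_0$ is constant on classes, so $u=u_0=\varphi\circ\sigma$ there. Hence $u$ has no zero in $\Lambda$, and $u(v)=u(w)$ holds both on $\mathcal E$ and on $\mathcal R\setminus\mathcal E$.
\end{proof}

\section{Sources of pluricanonical forms}\label{sec:source}

In this section we define the source of a nonzero vector of a Hodge bundle, and we reduce its study to klt families. The even integer $m$ is fixed.

\subsection{Forms and residues}
A \emph{form} on a variety $F$ is a nonzero rational $m$-canonical form $\omega$; on a point it is a nonzero number. We write $[F,\omega]$ for its class up to birational maps that preserve the form. The group $\C^*$ acts on classes by scaling $\omega$.

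On a normal projective model $F$, set $\Delta_\omega=-\frac1m\ddiv\omega$. The pairs $(F,\Delta_\omega)$ on different models are crepant birational, and a divisor $E$ over $F$ has discrepancy $\frac1m\operatorname{ord}_E\omega$. We say that $\omega$ is \emph{Calabi--Yau} if, on some model, $(F,\Delta_\omega)$ is lc and $\Delta_\omega\geq0$. Let $\F$ be the set of classes of Calabi--Yau forms for which this pair is klt.

Let $E$ be a divisor of discrepancy $-1$, with local equation $x$. Writing $\omega=\eta\otimes(dx/x)^m$, we obtain the residue $\Res_E\omega=\eta|_E$. No sign is involved, because $m$ is even. If $\omega$ is Calabi--Yau then so is $\Res_E\omega$, by adjunction on a dlt model containing $E$. On a dlt pair, iterating this operation gives a residue on every lc centre.

\begin{thm}[{\cite[Theorem 10 and Proposition 14]{Kol16}}]\label{thm:kollar}
If $(F,\Delta_\omega)$ is a projective dlt pair, the residues of $\omega$ on any two minimal lc centres have the same class.
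\end{thm}

\begin{lem}\label{lem:src}
There is a $\C^*$-equivariant map $\src$ from classes of Calabi--Yau forms to $\F$ which is the identity on $\F$ and satisfies
\[
\src[F,\omega]=\src[E,\Res_E\omega]
\]
for every divisor $E$ over $F$ of discrepancy $-1$.
\end{lem}
\begin{proof}
The two conditions define $\src$ by induction on the dimension, provided the right-hand side is independent of $E$. Given $E_1$ and $E_2$, take a dlt model containing both, and minimal lc centres $F_i\subseteq E_i$. By induction, $\src[E_i,\Res_{E_i}\omega]$ is the class of the residue of $\omega$ on $F_i$. These two classes agree by Theorem \ref{thm:kollar}.
\end{proof}

\subsection{Sources in a family}
Let $\psi\colon(W,\Delta)\to T$ be a Calabi--Yau family. A nonzero vector $v\in L_t$ gives a generator $\omega_v$ of $\omega^{[m]}_{W_t}(m\Delta_t)$. It restricts to a Calabi--Yau form on each irreducible component of $W_t$.

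If two components meet along a divisor, then $W_t$ is generically nodal along it, and the two residues of $\omega_v$ agree because $m$ is even. Moreover $W_t$ is connected and $S_2$, hence connected in codimension $1$. By Lemma \ref{lem:src}, the next definition does not depend on the component chosen.

\begin{dfn}
The \emph{source map} $\sigma\colon L^\times\to\F$ sends $v\in L_t^\times$ to $\src[F,\omega_v|_F]$, where $F$ is any irreducible component of $W_t$.
\end{dfn}

The source map is $\C^*$-equivariant and commutes with base change.

\begin{lem}\label{lem:klt}
Given a Calabi--Yau family over $T$, there are a finite \'etale cover $T'\to T$ and a klt Calabi--Yau family over $T'$ whose Hodge bundle and source map are the pullbacks of $L$ and $\sigma$.
\end{lem}
\begin{proof}
Consider the following operations on $(W,\Delta)$:
\begin{enumerate}
\item pass to a component of the normalisation, adding the conductor to the boundary;
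\item if $W$ is normal, pass to a dlt model;
\item if $(W,\Delta)$ is dlt, pass to a component $S$ of $\lfloor\Delta\rfloor$, with the boundary given by adjunction.
\end{enumerate}
Each preserves the criterion \ref{S2} and the isomorphism $\psi^*L\cong\omega^{[m]}_{W/T}(m\Delta)$. The new morphism is flat with reduced fibres, so the finite part of its Stein factorisation is \'etale over $T$. We thus get a Calabi--Yau family over an \'etale cover, whose Hodge bundle is the pullback of $L$.

Operations (1) and (2) are isomorphisms over the generic points of $W_t$, where $W$ is smooth and $\Delta=0$. Every new fibre over $t$ has a component birational to a component of $W_t$ and carrying the same form. So the source is unchanged.

In (3), let $E$ be a component of $S_t$. At its generic point $\psi$ is smooth, so $S$ is Cartier there. The coefficients of $\Delta_t$ are at most $1$, which forces $\Delta=S$ and $S|_{W_t}=E$ near this point. Hence the new form on $E$ is $\Res_E\omega_v$, and the source is unchanged by Lemma \ref{lem:src}.

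Apply (1), and then (2) and (3) alternately. As (3) lowers the dimension, we reach a dlt pair with $\lfloor\Delta\rfloor=0$, which is klt.
\end{proof}

\section{Finiteness properties of the source}\label{sec:finite}

Both results of this section come from a Hodge structure attached to an element of $\F$.

\begin{const}\label{const:H}
Let $\xi=[F,\omega]\in\F$ and $d=\dim F$. Over a dense open subset of $F$, the $m$-th roots of $\omega$ form an \'etale cover of degree $m$, possibly disconnected, which carries a tautological $d$-form $\alpha$. Let $\widehat F$ be a smooth projective compactification of this cover. The klt condition gives
\[
\int_{\widehat F}|\alpha|^2=m\int_F|\omega|^{2/m}<\infty,
\]
so $\alpha$ is holomorphic on $\widehat F$. Let
\[
H(\xi)\subseteq H^d(\widehat F,\Z)/\text{torsion}
\]
be the smallest saturated Hodge substructure whose complexification contains $\alpha$. A class of type $(d,0)$ is primitive, so $H(\xi)$ lies in the primitive cohomology. It is therefore polarised by the cup product, taken with the usual sign.

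For a birational morphism $p$ between two compactifications, $p^*$ preserves the cup product and is split by $p_*$. It thus identifies the two versions of $H(\xi)$. Hence the polarised integral Hodge structure $H(\xi)$, with its nonzero vector $\alpha$, depends up to isomorphism only on $\xi$. Replacing $\xi$ by $\lambda^m\xi$ replaces $(H(\xi),\alpha)$ by $(H(\xi),\lambda\alpha)$.
\end{const}

The first consequence is the finiteness of pluricanonical representations for klt Calabi--Yau pairs \cite{Gon13}. The argument is of a classical kind, see \cite[\S14]{Uen75}.

\begin{lem}\label{lem:stab}
The group $\C^*$ acts on $\F$ with finite stabilisers.
\end{lem}
\begin{proof}
If $\lambda^m\xi=\xi$, then some automorphism of the polarised Hodge structure $H(\xi)$ sends $\alpha$ to $\lambda\alpha$. There are finitely many automorphisms, since they preserve a lattice and a positive definite Hermitian form.
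\end{proof}

For the second we need two facts about the period map $\Phi$ of a polarised integral variation of Hodge structure on a punctured disc, lifted to the upper half-plane. Let $\mathcal D$ be the period domain, with a suitably normalised invariant distance $\delta$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The map $\Phi$ does not increase distances from the Poincar\'e metric. In particular $\delta(\Phi(z),\Phi(z+1))\to0$ as $\operatorname{Im}z\to\infty$ \cite[(3.17)]{Sch73}.
\item\label{P2} If the monodromy is trivial, the induced map from the punctured disc to $\mathcal D$ extends holomorphically to the disc (\cite[Theorem 9.5]{Gri70}, \cite[(4.11)]{Sch73}).
\end{enumerate}

\begin{pro}\label{pro:finite}
Consider a Calabi--Yau family over a curve $C$, with $\deg L>0$. There is a countable set $N\subseteq C$ such that $\sigma$ has finite fibres on $L^\times_{C\setminus N}$.
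\end{pro}
\begin{proof}
The statement may be checked on a finite cover of $C$. So we may assume that the family is klt, by Lemma \ref{lem:klt}, and that $L=J^m$ for a line bundle $J$.

\medskip
\emph{Step 1: a variation of Hodge structure.} Let $b$ generate $J$ on a dense open set $U\subseteq C$ over which the fibres are klt. Take the cover of $W$ given by the $m$-th roots of $\omega_{b^m}$, resolve it, and shrink $U$. We obtain a smooth projective morphism $\widehat W\to U$ and a relative holomorphic form $\alpha$, whose fibre at $c$ is the output of Construction \ref{const:H} for $\xi_c=\sigma(b(c)^m)$.

Trivialise the primitive middle cohomology of the fibres on the universal cover $\widetilde U$. For each rational subspace, consider the locus where it is a Hodge substructure whose complexification contains $\alpha$. This locus is closed and analytic: if it is nonempty, the subspace is nondegenerate, and the conditions say that its orthogonal projector preserves the Hodge filtration and fixes $\alpha$. So the locus is either countable or all of $\widetilde U$.

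The intersection of the subspaces of the second kind is monodromy invariant. With its integral points, it defines a polarised variation $\mathbb H$ on $U$ containing $\alpha$. As there are countably many rational subspaces,
\begin{equation}\label{eq:generic}
\mathbb H_c=H(\xi_c)\quad\text{for all $c$ outside a countable set $N\supseteq C\setminus U$.}
\end{equation}
After a further finite cover, the monodromy of $\mathbb H$ is trivial modulo $3$, so the monodromy group is torsion free. Let $\Phi\colon\widetilde U\to\mathcal D$ be the period map.

\medskip
\emph{Step 2: $\Phi$ is not constant.} Suppose that it is. The monodromy group is then finite, hence trivial, and $\mathbb H$ is a constant Hodge structure $H$. Sending $b$ to $\alpha$ defines a nonzero holomorphic map $J|_U\to H\otimes\OO_U$.

Let $t$ be a local coordinate at $c_0\in C\setminus U$, and let $hb$ generate $J$ near $c_0$. Then $h^m\omega_{b^m}\otimes(dt)^m$ generates $\omega_W^{[m]}(m\Delta)$ near $W_{c_0}$. Since $(W,\Delta)$ is klt, the associated volume form is integrable near $W_{c_0}$. Its integral along the fibres is a constant multiple of $\|h\alpha\|^2|dt|^2$, for the fixed Hodge norm of $H$. So $h\alpha$ is square integrable and extends holomorphically over $c_0$.

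We obtain a nonzero map $J\to H\otimes\OO_C$, which is impossible because $\deg J>0$.

\medskip
\emph{Step 3: each polarised Hodge structure occurs as $\mathbb H_c$ for only finitely many $c\in U$.} This is Griffiths' properness argument \cite{Gri70}. Let $\Gamma$ be the isometry group of the lattice, which acts properly discontinuously on $\mathcal D$. The set in question, if nonempty, is the image in $U$ of $\Phi^{-1}(\Gamma o)$ for some $o\in\mathcal D$. The orbit $\Gamma o$ is closed and discrete, so by Step 2 our set has no accumulation point in $U$.

Suppose that it accumulates at $c_0\in C\setminus U$, and let $\gamma$ be the local monodromy there. In the upper half-plane covering a punctured disc at $c_0$, we find $z_n$ with $\operatorname{Im}z_n\to\infty$ and $\Phi(z_n)=g_no$, where $g_n\in\Gamma$. By \ref{P1},
\[
\delta(o,g_n^{-1}\gamma g_no)=\delta(\Phi(z_n),\Phi(z_n+1))\longrightarrow0.
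\]
Thus $g_n^{-1}\gamma g_n$ fixes $o$ for large $n$. So $\gamma$ has finite order, and hence $\gamma=1$. By \ref{P2}, $\Phi$ extends to a nonconstant holomorphic map near $c_0$. The preimage of $\Gamma o$ then cannot accumulate at $c_0$, a contradiction. Since $C$ is compact, our set is finite.

\medskip
Now let $v\in L_c^\times$ with $c\notin N$. By \eqref{eq:generic}, $\sigma(v)$ determines the isomorphism class of $\mathbb H_c$. This leaves finitely many possibilities for $c$ by Step 3, and then finitely many for $v$ by Lemma \ref{lem:stab}.
\end{proof}

\section{Constancy of the source in degree zero}\label{sec:const}

Ambro's theorem describes the general fibres of a klt family of degree zero. Comparing orders of poles extends the description to all fibres.

\begin{pro}\label{pro:const}
The source map of a Calabi--Yau family is constant on every connected projective subscheme of $L^\times$.
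\end{pro}
\begin{proof}
Any two points of such a subscheme are joined by a chain of curves. After base change, we may therefore consider a family over a curve $C$ and a nowhere vanishing section $s$ of $L$, and we must show that $\sigma(s(c))$ is independent of $c$.

We are free to pass to finite covers of $C$. By Lemma \ref{lem:klt} we may assume that the family is klt. By Remark \ref{rem:hodge} and Theorem \ref{thm:ambro}(ii) we may assume that it agrees with $(F,\Delta_F)\times C$ over a dense open set. Here $(F,\Delta_F)$ is a general fibre, so it is klt and $\Delta_F=\Delta_\omega$ for a form $\omega$ on $F$. Then $\omega_s=h\omega$ for a rational function $h$ on $C$.

Let $c\in C$ be any point, let $t$ be a local coordinate at $c$, and set $\Omega=\omega\otimes(dt/t)^m$. Over a neighbourhood of $c$:
\begin{itemize}
\item on $F\times C$, the form $\Omega$ has boundary $\Delta_F\times C+F\times\{c\}$. This pair is plt, and $F\times\{c\}$ is its only divisor of discrepancy $-1$;
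\item on $W$, the form $h\Omega$ has boundary $\Delta+W_c$. This pair is lc by \ref{S2}.
\end{itemize}
If $h$ had a pole at $c$, then $h\Omega$ would have a pole of order greater than $m$ along $F\times\{c\}$, and the second pair would not be lc. So $h$ has no poles and is constant. We rescale $\omega$ so that $h=1$.

The two pairs are now defined by the same form $\Omega$. A component of $W_c$ has discrepancy $-1$, so it defines the same valuation as $F\times\{c\}$. In particular $W_c$ is irreducible. Computing the residue of $\Omega$ along this valuation on the two models gives $[W_c,\omega_{s(c)}]=[F,\omega]$. Hence $\sigma(s(c))=[F,\omega]$ for every $c$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Step 1.} Take $\tau\colon\widetilde Y\to Y$ and a Calabi--Yau family as in Proposition \ref{pro:model}, and set $L=\OO_Y(mM_Y)$. After a further alteration, $\C(\widetilde Y)/\C(Y)$ is Galois, with group $G$. Let $\widetilde Y\to\overline Y\to Y$ be the Stein factorisation, and let $\overline Z$ be the seminormalisation of the preimage of $Z$ in $\overline Y$. The group $G$ acts on $\overline Z$, transitively on each fibre of $\overline Z\to Z$.

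Fix $z\in Z$. It suffices to find a section of a positive power of $L_{\overline Z}$ with no zero over $z$. Indeed, the product of its $G$-conjugates descends to $Z$ by Lemma \ref{lem:descent}, and it does not vanish at $z$.

\medskip
\emph{Step 2.} Choose an alteration $T_i$ of each irreducible component of $\tau^{-1}(Z)$. By Lemma \ref{lem:klt} we may assume that $L_{T_i}$ is the Hodge bundle of a klt family. We now apply Remark \ref{rem:hodge} and Theorem \ref{thm:ambro}(i). After altering the $T_i$ again and replacing $m$ by a multiple, we have
\[
L_{T_i}\cong\chi_i^*A_i
\]
for fibrations $\chi_i\colon T_i\to V_i$ and nef and big line bundles $A_i$.

By the hypothesis and the projection formula, $L_{T_i}^2\cdot S=0$ for every surface $S\subseteq T_i$. If $\dim V_i\geq2$, this fails for a surface $S$ dominating a general complete intersection surface in $V_i$. So each $V_i$ is a point or a smooth curve, and $A_i$ is ample.

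Set $T=\bigsqcup T_i$ and $V=\bigsqcup V_i$. Let $A$ be the line bundle on $V$ given by the $A_i$, and let $P=A^\times$. We have surjections $\chi\colon T\to V$ and $\pi\colon T\to\overline Z$, and they induce proper equivariant surjections
\[
P\xleftarrow{\ \chi\ }L_T^\times\xrightarrow{\ \pi\ }L_{\overline Z}^\times .
\]
Let $\mathcal R\subseteq P\times P$ be the set of pairs $(\chi(v),\chi(w))$ with $\pi(v)=\pi(w)$. It is closed, $\C^*$-stable and proper over each factor.

\medskip
\emph{Step 3.} Consider the source map of the family over $\widetilde Y$, for the present value of $m$, and let $\sigma$ be its pullback to $L_T^\times$. We check the hypotheses of Proposition \ref{pro:glue}.
\begin{itemize}
\item The stabilisers in $\F$ are finite by Lemma \ref{lem:stab}.
\item The fibres of $\chi\colon L_T^\times\to P$ are connected and projective. By Proposition \ref{pro:const}, $\sigma$ descends to an equivariant map $\sigma\colon P\to\F$.
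\item If $\pi(v)=\pi(w)$, then $v$ and $w$ map into the same fibre of $L^\times_{\widetilde Y}\to L^\times_{\overline Y}$. This fibre is connected and projective, so $\sigma(v)=\sigma(w)$ by Proposition \ref{pro:const}.
\item For each curve $V_i$, choose a smooth projective curve $C\to T_i$ dominating $V_i$. Then $\deg L_C>0$. By Proposition \ref{pro:finite}, $\sigma$ has finite fibres on $P_{V\setminus N}$ for a countable set $N$.
\end{itemize}
Let $\Lambda_0\subseteq V$ be a finite set meeting $\chi(\pi^{-1}(\bar z))$ for each of the finitely many $\bar z\in\overline Z$ over $z$, and let $u$ be the section given by Proposition \ref{pro:glue}. Then $\chi^*u$ is constant on the fibres of $\pi$. By Lemma \ref{lem:descent} it descends to $\overline Z$, and by the choice of $\Lambda_0$ it has no zero over $z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Let $\varepsilon\colon Y'\to Y$ be a resolution such that
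\[
Z=\varepsilon^{-1}\Bp(M_Y)\cup\Exc(\varepsilon)
\]
is an snc divisor. Then $Z$ is seminormal, and $M_{Y'}=\varepsilon^*M_Y$ is nef and big. By the formula for the augmented base locus of a birational pullback \cite[Proposition 2.3]{BBP13}, we have $Z=\Bp(M_{Y'})$. By Nakamaye's theorem \cite[Theorem 10.3.5 and Lemma 10.3.6]{Laz04}, every irreducible component $S$ of $Z$ satisfies $M_{Y'}^{\dim S}\cdot S=0$.

Since $\dim Z\leq2$, Theorem \ref{thm:C} applies on $Y'$ and shows that $M_{Y'}|_Z$ is semiample. This proves Theorem \ref{thm:B}. If $\dim Y=2$, then $M_{Y'}$ also has degree zero on every component of $Z$. A globally generated multiple of $M_{Y'}|_Z$ then defines a locally constant map, so it is trivial. This proves Theorem \ref{thm:A}.
\end{proof}

\end{document}
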